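\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\WL}{\mathsf{WL}}
\newcommand{\SNE}{\mathsf{SNE}}
\newcommand{\SME}{\mathsf{SME}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\RAN}{\mathsf{RAN}}
\newcommand{\GEN}{\mathsf{GEN}}
\newcommand{\WME}{\mathsf{WME}}
\newcommand{\WNE}{\mathsf{WNE}}
\newcommand{\ESC}{\mathsf{ESC}}
\newcommand{\NLM}{\mathsf{NLM}}
\newcommand{\NLN}{\mathsf{NLN}}
\newcommand{\NEW}{\mathsf{NEW}}
\newcommand{\Qi}{\mathbb{Q}_{\inf}}
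\newcommand{\Qs}{\mathbb{Q}_{\sup}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Cicho\'n's diagram over the hyperarithmetical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each of the twelve cardinals in Cicho\'n's diagram gives rise to a highness property of reals relative to a Turing ideal $\I$. We determine which combinations of these properties a real can have when $\I$ is countable and closed under $\leq_{\hyp}$. There are exactly $27$, and the only restrictions are those which hold over every ideal. In particular, every assignment of $\aleph_1$ and $\aleph_2$ to the diagram which is consistent with $\mathsf{ZFC}$ is mirrored by a Turing degree over $\hyp$. For the $17$ combinations which omit domination, closure under the Turing jump is enough. We also give the full answer for the hyperdegrees: exactly $18$ combinations occur, and the only new restriction is that domination of $\hyp$ yields a weak list of $\hyp$.
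\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of the set theory of Cicho\'n's diagram is visible in the Turing degrees when hyperarithmetical oracles come for free. Building on \cite{Rup,BBNN}, Greenberg, Kuyper and Turetsky \cite{GKT} attach a highness property to each cardinal in the diagram and each Turing ideal $\I$. A real has the property if, with help from $\I$, it computes an object of the kind that one forces in order to increase the cardinal. The provable inequalities become implications:
\begin{equation}\label{diagram}
\begin{tikzcd}[row sep=small,column sep=small]
 & \RAN \ar[r] & \WME \ar[r] & \NLM \ar[r] & \NLN \ar[r] & \NEW \\
 & & \DOM \ar[r]\ar[u] & \ESC \ar[u] & & \\
\WL \ar[r] & \SNE \ar[r]\ar[uu] & \SME \ar[r]\ar[u] & \GEN \ar[r]\ar[u] & \WNE \ar[uu] &
\end{tikzcd}
\end{equation}
The properties are given in Definition \ref{def:twelve}; weak listing, $\WL$, takes the place of $\aleph_1$. One further law holds over every ideal: $\NLM$ implies $\WME$ or $\ESC$. We call a set of properties a \emph{cut} if it obeys the arrows and this law. There are $27$ cuts. The \emph{profile} of a real over $\I$ is the cut formed by the properties that it has.

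Over the computable functions the diagram collapses in several places. For example $\DOM$ implies $\WL$ \cite{Joc}, and $\ESC$ implies $\GEN$ (see \cite{BBNN}). This leads to the question, raised explicitly in \cite{BGPT}, of how closed an ideal must be for the separations of set theory to reappear. Answers have come for particular separations. Kihara \cite{Kih} used lim-sup forcing to obtain several in the hyperdegrees, among them that of $\ESC$ from $\GEN$. Bienvenu, Greenberg, Patey and Turetsky \cite{BGPT} study the ideals over which these two properties differ. Over ideals closed under $\leq_{\hyp}$, Greenberg and Osso \cite{GO} separate $\SNE$, $\SME$ and $\DOM$, and Miller, Osso and Scott \cite{MOS} separate $\WL$ from $\SNE$. Our main theorem gives all separations, and all their Boolean combinations.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\I$ be a countable Turing ideal closed under $\leq_{\hyp}$. Each of the $27$ cuts is the profile of a real over $\I$.
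\end{theorem*}

So a Boolean relation among the twelve properties which holds over $\hyp$ holds over every ideal, including the reals of a countable model of $\mathsf{ZFC}$. The set-theoretic counterpart is the theorem that all $23$ assignments of $\aleph_1$ and $\aleph_2$ allowed by the diagram and its two equations are consistent \cite{BJS}. Reading ``equals $\aleph_2$'' as ``holds'', these are $23$ of our cuts. The other four are the empty cut, the full cut, and two cuts which contain $\DOM$ and $\GEN$ but not $\SME$. For six of the nodes, the cuts over an inner model of $\mathsf{ZFC}$ were realized by Switzer \cite{Swi}.

Much less closure is needed when there is no dominating function.

\begin{theorem*}[Theorem \ref{thm:jump}]
Let $\I$ be a countable Turing ideal closed under the jump. Each of the $17$ cuts which omit $\DOM$ is the profile of a real over $\I$.
\end{theorem*}

Together with a theorem of \cite{MOS}, this gives exactly $18$ profiles over the arithmetical functions, and over each limit level of the hyperarithmetical hierarchy. Thus no bounded amount of jump closure suffices for the main theorem. Finally, we complete the diagram studied by Kihara, in which Turing reducibility is replaced by $\leq_{\hyp}$.

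\begin{theorem*}[Theorem \ref{thm:hyperdeg}]
The profiles of hyperdegrees over $\hyp$ are exactly the $17$ cuts which omit $\DOM$ and the full cut.
\end{theorem*}

These results cannot be obtained by taking generics over a model of set theory. A function dominating such a model enumerates Kleene's $\mathcal O$, and so lists $\hyp$ by \cite[Theorem 4.1]{MOS}. The witnesses for every preservation property have to be found inside the ideal, and they have to survive iteration. We use a quantitative Laver property, \emph{thinness}, which all our tree forcings except Hechler's share and which passes through iterations. For infinitely branching trees we use \emph{limit systems}, which give thinness and preservation of outer measure from a single construction.

The forcing notions have well-known ancestors. The normed trees and the reading of names in Section \ref{sec:finite} come from creature forcing \cite{RS,BJ}. Lemma \ref{lem:limit} is an effective form of the Laver property and of the preservation of outer measure by Laver forcing \cite{JS,Paw}. Pairing a tree with a $\Pi^1_1$ set of bad nodes is an idea of Greenberg and Osso (see \cite[Section 4]{MOS}), and the one-step cases of Section \ref{sec:dom} overlap with their work on effective Laver and Hechler forcing. We claim no novelty for the set-theoretic fact that one Hechler real does not engulf the old meagre sets. One of the $27$ cuts is taken directly from \cite{MOS}.

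\section{Preliminaries}

By an \emph{ideal} we mean a countable Turing ideal in $\omega^\omega$. It is a \emph{jump ideal} if it is closed under the jump, and \emph{$\hyp$-closed} if it is closed downwards under $\leq_{\hyp}$. We write $\J(g)$, $\J[g]$ and $\J[g]_h$ for the least ideal, jump ideal and $\hyp$-closed ideal containing $\J\cup\{g\}$. The ideal of reals hyperarithmetical in $z$ is $\hyp(z)$, and $\lambda$ is Lebesgue measure on $2^\omega$.

Trees have no leaves. We write $[T]$ for the set of paths of $T$, $T_\tau$ for the subtree of nodes comparable with $\tau$, and $\suc_T(\tau)=\{a:\tau a\in T\}$. A \emph{map on $T$} is a function $\Psi\colon[T]\to\omega^\omega$ computed by a Turing functional with some oracle. It is \emph{$\J$-coded} if the oracle is in $\J$. A node $\tau$ \emph{decides} a value of $\Psi$ if this value is constant on $[T_\tau]$. Our forcing notions are countable, and ``sufficiently generic'' refers to the countably many dense sets produced in the proofs.

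Null sets are named by Schnorr tests, as in \cite{GKT,MOS}. Meagre sets are named by sequences of enumerations of dense open sets. A \emph{null code} is a sequence $C$ of clopen sets with $\lambda(C_n)\le 2^{-n}$. A \emph{meagre code} is a sequence $p$ of finite partial functions $p_n$ from $[n,\infty)$ to $2$. They name the sets
\[
N(C)=\{b:\exists^\infty n\ b\in C_n\},\qquad M(p)=\{b:\forall^\infty n\ p_n\not\subseteq b\}.
\]
Any name of a null or meagre set computes a code for a superset. By numbering the possibilities for $C_n$ and $p_n$, we can read every element of $\omega^\omega$ as a code of either kind.

We use the following standard facts; see \cite{DH,Sac}, and \cite{Mos} for (F4).
\begin{itemize}
\item[(F1)] Let $\J$ be a jump ideal and $z\in\J$. The measure and category quantifiers preserve the class of relations arithmetical in $z$. A null or meagre set in this class is contained in a $\J$-coded one, and so misses a member of $\J$. A function in this class on $[T]$, for $T\in\J$, is computed from an oracle in $\J$ on a $\J$-coded dense $G_\delta$ subset of $[T]$. If $\J$ is $\hyp$-closed, the same holds for the class $\Delta^1_1(z)$.
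\item[(F2)] (Kreisel selection.) Suppose that we make $\omega$ many choices, each of a member of $\hyp(z)$ with a property which is uniformly $\Pi^1_1$ in $z$ and the earlier choices. If a choice is always possible, the whole sequence can be taken in $\hyp(z)$.
\item[(F3)] If $\omega_1^{z\oplus g}=\omega_1^z$, then every member of $\hyp(z\oplus g)$ is the value at $g$ of a total $\Delta^1_1(z)$ function. This equality holds for almost all $g$, for comeagre many $g$, and (Gandy) for some member of each nonempty $\Sigma^1_1(z)$ class.
\item[(F4)] The least fixed point of a positive inductive definition which is arithmetical in $z$ is $\Pi^1_1(z)$. Each of its $\Sigma^1_1(z)$ subsets has entered by some stage $\alpha<\omega_1^z$, and the sequence of stages up to $\alpha$ is in $\hyp(z)$.
\end{itemize}

\subsection{Basic definitions}

It is convenient to define the twelve properties for pairs of ideals.

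\begin{definition}\label{def:twelve}
Let $\I\subseteq\K$ be ideals. We say that $\K$ has one of the following properties \emph{over $\I$} if the stated condition holds.
\begin{itemize}
\item $\WL$: every member of $\I$ is a column of one member of $\K$.
\item $\SNE$ ($\SME$): some $\K$-coded null (meagre) set contains every $\I$-coded null (meagre) set.
\item $\DOM$: some member of $\K$ dominates every member of $\I$.
\item $\RAN$ ($\GEN$): some member of $\K\cap2^\omega$ is in no $\I$-coded null (meagre) set.
\item $\WNE$ ($\WME$): some $\K$-coded null (meagre) set contains $\I\cap2^\omega$.
\item $\ESC$: some member of $\K$ is dominated by no member of $\I$.
\item $\NLN$ ($\NLM$): some $\K$-coded null (meagre) set is contained in no $\I$-coded null (meagre) set.
\item $\NEW$: $\K\ne\I$.
\end{itemize}
The set of these properties which hold is the \emph{profile} of $\K$ over $\I$. The profile of a real $x$ over $\I$ is that of $\I(x)$. The profile of its hyperdegree is that of $\hyp(x)$ over $\hyp$.
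\end{definition}

Each property persists when $\K$ grows or $\I$ shrinks. A \emph{slalom} is a sequence $V$ of finite sets, given by canonical indices. It \emph{captures} $y$ if $y(k)\in V(k)$ for almost all $k$. The following is the effective form of classical results of Bartoszy\'nski, Fremlin and others.

\begin{proposition}[see \cite{GKT}, and \cite{MOS} for $\WL$]\label{prop:known}
Let $\I\subseteq\K$ be ideals.
\begin{enumerate}
\item The profile of $\K$ over $\I$ is a cut.
\item If $\K$ is $\SNE$ over $\I$, then one slalom $V\in\K$ with $|V(k)|\le2^k$ captures every member of $\I$.
\item $\K$ is $\NLN$ over $\I$ if and only if some member of $\K$ is captured by no slalom $V\in\I$ with $|V(k)|\le 2^k$.
\end{enumerate}
\end{proposition}

We now count the cuts. By the \emph{level} of a cut we mean which of three cases holds: it omits $\WME$, it contains $\WME$ but not $\RAN$, or it contains $\RAN$.

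There are $17$ cuts which omit $\DOM$. Three of them contain $\GEN$, one for each level. Twelve contain $\NLN$ and omit $\GEN$; these are given by a free choice of the level and of whether $\ESC$ and $\WNE$ hold. The last two are $\{\NEW\}$ and $\emptyset$.

There are $10$ cuts which contain $\DOM$. Four omit $\GEN$, with $\RAN$ and $\WNE$ free. Two contain $\GEN$ and omit $\SME$, and two contain $\SME$ and omit $\SNE$, with $\RAN$ free in both cases. The last two contain $\SNE$.

\subsection{Thin extensions}

Define computable sequences by the recursion
\[
w_k=2^{k+1}\prod_{i<k}\bigl(1+2^{2^{m_i}}\bigr),\qquad R_k=2^{2^{w_k}},\qquad m_k=(k+1)(2^{w_k}+1).
\]
For all $c$ and $\eps>0$ we have
\begin{equation}\label{growth}
2^{(k+1)w_k^c}\le R_k^{\eps}\quad\text{and}\quad w_k^c\,2^{-w_k}\le 2^{-k}\qquad\text{for almost all }k.
\end{equation}
If $b\in2^\omega$ is cut into consecutive blocks of lengths $w_0,w_1,\dots$, we write $b[k]$ for the $k$-th block, viewed as a number below $2^{w_k}$. We write $b\langle k\rangle$ for the $k$-th block when the lengths are $m_0,m_1,\dots$.

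\begin{definition}
A function $y$ is \emph{$c$-tame} if $y(k)<2^{w_k^c}$ for all $k$, and \emph{tame} if it is $c$-tame for some $c$. A slalom $V$ is \emph{thin} if there is $c$ with $|V(k)|\le w_k^c$ for all $k$. Let $\J\subseteq\K$ be ideals.
\begin{itemize}
\item $\K$ is \emph{thin over $\J$} if each tame $y\in\K$ is captured by a thin slalom in $\J$.
\item $\K$ is \emph{avoidable over $\J$} if for each thin slalom $V\in\K$ there is $b\in\J\cap2^\omega$ such that $b[k]\notin V(k)$ for almost all $k$.
\end{itemize}
\end{definition}

Every ideal is thin and avoidable over itself, and has empty profile over itself.

\begin{lemma}\label{lem:thin}
Let $\I\subseteq\J\subseteq\K$ be ideals.
\begin{enumerate}
\item If $\K$ is thin over $\J$, and $\J$ is thin (avoidable) over $\I$, then $\K$ is thin (avoidable) over $\I$.
\item If $\K$ is avoidable over $\I$, then it is not $\GEN$ over $\I$.
\item If $\K$ is thin over $\J$, and $\J$ is not $\WME$ over $\I$, then $\K$ is not $\RAN$ over $\I$.
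\item If $\K$ is avoidable over $\J$, and $\J$ is not $\WME$ over $\I$, then $\K$ is not $\SNE$ over $\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A thin slalom whose entries are bounded by a tame function is itself coded by a tame function. Capture that function by a thin slalom, and take the union of the coded sets of the right size. This shows that, in a thin extension, each such slalom is eventually contained in a thin slalom of the smaller ideal. Both assertions follow.

(2) For $y\in\K\cap2^\omega$ there is $b\in\I$ with $b[k]\neq y[k]$ for almost all $k$. The reals with this property form an $\I$-coded meagre set.

For (3) and (4), note that the reals which differ from a given $u\in\J$ on almost all blocks of a computable partition form a $\J$-coded meagre set. So some member of $\I$ agrees with $u$ on infinitely many blocks.

(3) Let $y\in\K\cap2^\omega$, and let $V\in\J$ capture $k\mapsto y[k]$, with $V(k)\subseteq 2^{w_k}$ and $|V(k)|\le w_k^c$. Coding $V(k)$ by a block, we obtain $V'\in\I$, obeying the same bounds, which equals $V$ infinitely often. Then $y$ is in $\{u:\exists^\infty k\ u[k]\in V'(k)\}$, which is an $\I$-coded null set by \eqref{growth}.

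(4) Let $V\in\K$ be a thin slalom. Take $u\in\J$ with $u[k]\notin V(k)$ for almost all $k$, and $b\in\I$ with $b[k]=u[k]$ infinitely often. Then $V$ does not capture $k\mapsto b[k]$. Apply Proposition \ref{prop:known}(2).
\end{proof}

\subsection{Cohen and random reals}

\begin{lemma}\label{lem:ccc}
Let $\J$ be a jump ideal and $\K=\J[g]$, or let $\J$ be $\hyp$-closed and $\K=\J[g]_h$. The following hold over $\J$.
\begin{enumerate}
\item For comeagre many $g\in2^\omega$, $\K$ is $\GEN$, as witnessed by $g$, and is not $\WME$.
\item For almost all $g\in2^\omega$, $\K$ is $\RAN$, as witnessed by $g$, is avoidable, and is neither $\ESC$ nor $\WNE$.
\end{enumerate}
\end{lemma}
\begin{proof}
The positive assertions are clear. Using (F3) in the second case, each member of $\K$ is $\Psi(g)$ for one of countably many total functions $\Psi$ to which (F1) applies. Fix such a $\Psi$.

By the Kuratowski--Ulam theorem, comeagre many $b$ satisfy $b\notin M(\Psi(g))$ for comeagre many $g$. By (F1), one such $b$ is in $\J$. This gives (1). The same argument with Fubini's theorem shows that $\WNE$ fails in (2).

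Next, choose $f\in\J$ with $\lambda\{g:\Psi(g)(k)>f(k)\}<2^{-k}$. By the Borel--Cantelli lemma, $f$ dominates $\Psi(g)$ for almost all $g$. Finally, suppose that the values of $\Psi$ are slaloms with bound $w_k^c$. By averaging, there is $b\in\J$ with $\lambda\{g:b[k]\in\Psi(g)(k)\}\le w_k^c2^{-w_k}$ for all $k$. Apply Borel--Cantelli again.
\end{proof}

\section{Forcing with finitely branching trees}\label{sec:finite}

We use three systems of finite sets $F_k$, with \emph{weights} $\nu_k$ on their subsets.
\begin{itemize}
\item \emph{Counting:} $F_k$ is the set of binary strings of length $m_k$, and $\nu_k(A)=|A|$.
\item \emph{Covering:} $F_k$ consists of the sets of at most $R_k^{k+1}=2^{m_k-k-1}$ binary strings of length $m_k$. The weight $\nu_k(A)$ is the least size of a set of such strings which is contained in no member of $A$.
\item \emph{Plain:} $F_k$ is a singleton of weight $R_k^{k+1}$, and $\nu_k(\emptyset)=0$.
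\end{itemize}
Each weight is monotone and subadditive. So if $A$ is split into $r$ pieces, one of them has weight at least $\nu_k(A)/r$. The \emph{norm} of $A\subseteq F_k$ is $\|A\|=\log_{R_k}\nu_k(A)$. In each system $\|F_k\|\ge k+1$ and
\begin{equation}\label{count}
\prod_{i<k}(1+|F_i|)\le w_k/2.
\end{equation}

In this section we use only the first two systems. Say that $u\in F_k$ \emph{handles} a string $s$ of length $m_k$ if $u\ne s$ (counting) or $s\in u$ (covering). Discarding from $A$ the elements which do not handle $s$ lowers its weight by at most $1$.

For a tree $T\subseteq\bigcup_n\prod_{k<n}F_k$, the norm $\|\tau\|_T$ of a node is the norm of $\suc_T(\tau)$. Let $\Qi$ consist of the trees in which the least norm on level $k$ tends to infinity with $k$. Let $\Qs$ consist of the trees in which the norms are unbounded along every path. Both are ordered by inclusion. To force \emph{over $\J$} is to use the conditions which belong to $\J$.

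A tree $S\subseteq T$ is an \emph{$\eps$-reduction} of $T$ if $\|\tau\|_S\ge\|\tau\|_T-\eps$ for all $\tau\in S$. Both forcing notions are closed under reductions and under $T\mapsto T_\tau$. Finite sets can shrink only finitely often. Hence the intersection of a decreasing sequence of reductions is again a tree, and its loss of norm is at most the sum of the losses.

\begin{lemma}\label{lem:reduce}
Let $\I\subseteq\J$, where $\J$ is a jump ideal. Let $T\in\J$ be such a tree, let $\Psi$ be a $\J$-coded map on $T$, and let $\eps>0$. For each of the following there is an $\eps$-reduction $S\in\J$ of $T$ as described.
\begin{enumerate}
\item If the values of $\Psi$ are $c$-tame, then one thin slalom in $\J$ captures $\Psi(x)$ for all $x\in[S]$.
\item If $T\in\Qi$ and $b\in\J\cap2^\omega$, then for all $x\in[S]$, $x(k)$ handles $b\langle k\rangle$ for almost all $k$.
\item If the weights are counting and $\J$ is not $\WNE$ over $\I$, then some $b\in\I$ satisfies $b\notin N(\Psi(x))$ for all $x\in[S]$.
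\end{enumerate}
\end{lemma}
\begin{proof}
In each case we prune only the successors of nodes of length at least some large $k_0$.

(1) Treat $n=k_0,k_0+1,\dots$ in turn. By compactness, all nodes on some level $L\geq n$ decide $\Psi(x)(n)$. Colour them by the decided value, and work down to level $n$. At each node keep a heaviest colour class of successors, and give the node that colour. Afterwards $\Psi(x)(n)$ depends only on $x\res n$. Level $k$ is pruned only for $n\le k$, so its weights are divided by at most $2^{(k+1)w_k^c}\le R_k^\eps$ in total. The resulting tree is arithmetical in the data. By \eqref{count}, $\Psi(x)(n)$ takes at most $w_n$ values on it.

(2) Discard the successors which do not handle $b\langle k\rangle$. For large $k$ this at most halves the weight.

(3) Let $\mu$ be the probability measure on $[T]$ which divides the mass of each node equally among its successors. The function $b\mapsto\sum_n\mu\{x:b\in\Psi(x)_n\}$ has integral at most $2$. By (F1) it is finite outside a $\J$-coded null set, and so it is finite at some $b\in\I$. For large $n_0$, the closed set
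\[
Q=\{x\in[T]:\forall n\ge n_0\ \ b\notin\Psi(x)_n\}
\]
has conditional measure $d(\tau)>1/2$ above every node $\tau$ of length $k_0$. Beyond level $k_0$, keep only nodes with $d(\tau)>2^{-|\tau|-1}$. Since $d(\tau)$ is the average of $d$ over the successors of $\tau$, a surviving node of length $k$ keeps a fraction greater than $2^{-k-2}\ge R_k^{-\eps}$ of its successors. As $Q$ is closed, $[S]\subseteq Q$.
\end{proof}

Now let $\mathbb P$ be $\Qs$, Sacks forcing (perfect subtrees of $2^{<\omega}$), or Miller forcing (subtrees of $\omega^{<\omega}$ in which each node has an extension with infinitely many successors). Call a node \emph{$n$-splitting} if, respectively, it has norm at least $n$, two successors, or infinitely many successors.

Given $T\in\mathbb P$ and dense sets $D_0,D_1,\dots$, we \emph{fuse} as follows. Shrink $T$ to a member of $D_0$, and choose a $0$-splitting node in it. Above each successor of this node, repeat with $D_1$ and a $1$-splitting node, and so on. The chosen nodes generate a condition $S\subseteq T$. For each $n$, every path of $S$ lies on one of the trees chosen from $D_n$.

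\begin{lemma}\label{lem:category}
Let $\I\subseteq\J$, where $\J$ is a jump ideal, and let $T\in\mathbb P\cap\J$.
\begin{enumerate}
\item Every $\J$-coded dense $G_\delta$ subset of $[T]$ contains $[S]$ for some $S\in\mathbb P\cap\J$.
\item If $\J$ is not $\WME$ over $\I$ and $\Psi$ is a $\J$-coded map on $T$, then there are $b\in\I$ and $S\subseteq T$ in $\mathbb P\cap\J$ with $b\notin M(\Psi(x))$ for all $x\in[S]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fuse, at step $n$ passing to a cone $T_\tau$ inside the $n$-th open set. This construction is arithmetical.

(2) Take a dense sequence $(x_i)\in\J$ of paths of $T$, and $b\in\I$ outside the $\J$-coded meagre set $\bigcup_iM(\Psi(x_i))$. The set of $x$ with $b\notin M(\Psi(x))$ is a $\J$-coded $G_\delta$ containing every $x_i$. Apply (1).
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\I\subseteq\J$, where $\J$ is a jump ideal. Let $g$ be sufficiently generic over $\J$ for $\Qi$ or $\Qs$, and let $\K=\J(g)$.
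\begin{enumerate}
\item $\K$ is thin and not $\ESC$ over $\J$.
\item The real $g$ computes witnesses that $\K$ has the following properties over $\J$: $\WME$ in the case of $\Qi$; $\WNE$ in the case of covering weights; and $\NLN$ in all cases.
\item In the case of $\Qs$, if $\J$ is not $\WME$ over $\I$, then neither is $\K$.
\item In the case of counting weights, if $\J$ is not $\WNE$ over $\I$, then neither is $\K$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that each member of $\K$ is the value at $g$ of a $\J$-coded map on a tree in the generic filter. Fix a condition $T$ and a functional $\Phi$ with oracle in $\J$. Let $W_n$ be the set of nodes $\tau$ on which $\Phi$ produces at least $n$ values within $|\tau|$ steps. We may assume that $\tau\notin W_n$ for $n>|\tau|$. Give the nodes in $W_n$ \emph{$n$-rank} $0$. Give a node $n$-rank at most $r+1$ if its successors of $n$-rank at most $r$ carry at least half the weight of all its successors.

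\textbf{Case 1:} some node $\tau$ has no $n$-rank, for some $n$. By subadditivity, the unranked successors of an unranked node carry more than half the weight. Keeping only these above $\tau$ gives a $1$-reduction of $T_\tau$ in $\J$, which forces that $\Phi(g)$ is partial.

\textbf{Case 2:} every node has an $n$-rank for every $n$. At each node $\tau$, take the least $n$ with $\tau\notin W_n$, and keep the successors of smaller $n$-rank. This gives a $1$-reduction of $T$ in $\J$ on which $\Phi$ is total.

This proves the assertion. A map on a finitely branching tree is bounded by a function in $\J$. If $\Psi(g)$ is $c$-tame, we may truncate $\Psi$ so that all its values are. Now (1), (3) and (4) follow by density from Lemmas \ref{lem:reduce} and \ref{lem:category}.

For (2), consider first $\Qi$. By Lemma \ref{lem:reduce}(2), $\J\cap2^\omega$ is contained in the meagre set $\{b:\forall^\infty k\ g(k)\text{ handles }b\langle k\rangle\}$. Next, a node of norm at least $1$ has a successor which handles any given string. So, with covering weights and either forcing, the null set $\{b:\exists^\infty k\ b\langle k\rangle\in g(k)\}$ contains $\J\cap2^\omega$. With counting weights, a node of length $k$ and norm at least $1$ has more than $2^k$ successors. So no slalom in $\J$ with bound $2^k$ captures $g$, and Proposition \ref{prop:known}(3) applies.
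\end{proof}

\begin{lemma}\label{lem:sacks}
A sufficiently generic Sacks real over a jump ideal $\J$ has profile $\{\NEW\}$ over $\J$.
\end{lemma}
\begin{proof}
This is the usual Sacks property. Given $T$ and $\Phi$, either some $T_\tau$ forces partiality, or the domain of $\Phi$ is a dense $G_\delta$ in $[T]$. In the second case $\Phi$ is a map on a subtree. Fuse, at step $n$ passing to a node which decides $\Phi(x)(n)$. Only $2^n$ nodes are chosen at that step, so $\NLN$ fails by Proposition \ref{prop:known}(3). The generic is clearly not in $\J$.
\end{proof}

\section{Limit systems and Miller forcing}

In this section the weights are plain or covering. A \emph{letter} is a pair $(k,u)$ with $u\in F_k$, and $k$ is its \emph{index}. We identify plain letters with their indices. A set $A$ of letters is \emph{large} if the norms of the sets $\{u:(k,u)\in A\}$ are unbounded. For plain letters this means that $A$ is infinite.

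Large sets are infinite, and if a finite union is large then so is one of its terms. A decreasing sequence of large sets has a large pseudo-intersection, uniformly arithmetical in the sequence: take from the $n$-th set a piece of norm at least $n$ with a single index.

Let $\TT$ be the tree of finite sequences of letters with strictly increasing indices. A \emph{Laver tree} is a tree $T\subseteq\TT$ with a node, the \emph{stem}, which is comparable with all nodes and is such that $\suc_T(\tau)$ is large whenever $\tau$ extends it. When we speak of the nodes of a Laver tree we mean those which extend the stem. A \emph{pure subtree} is a Laver subtree with the same stem.

\begin{definition}
Let $\Psi\colon[T]\to2^\omega$ be a map on a Laver tree. A \emph{limit system} for $\Psi$ assigns $y_\tau\in2^\omega$ to each node $\tau$, so that
\[
y_\tau=\lim_{a\in\suc_T(\tau)}y_{\tau a}\qquad\text{and}\qquad\Psi(x)=\lim_m y_{x\res m}\quad\text{for all }x\in[T].
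\]
The first limit is taken along the cofinite filter.
\end{definition}

Starting at $\tau$, we can repeatedly choose successors which preserve the first $n$ bits of $y_\tau$. It follows that
\begin{equation}\label{closure}
y_\tau\text{ is in the closure of }\{\Psi(x):x\in[T_\tau]\}.
\end{equation}

We apply this to two kinds of object. A $c$-tame function is represented in $2^\omega$ by blocks of lengths $w_k^c$. A null code $C$ is represented by interleaving binary expansions, computed from $C$, of the numbers $\lambda(C_n\cap[\rho])$ for $n\in\omega$ and $\rho\in2^{<\omega}$.

\begin{lemma}\label{lem:limit}
Let $\I\subseteq\J$, where $\J$ is a jump ideal. Let $\Psi$ be a $\J$-coded map on a Laver tree $T\in\J$, with a limit system in $\J$.
\begin{enumerate}
\item Suppose that $\Psi(x)$ represents a $c$-tame function. There are a pure subtree $S$ and a slalom $V$ with $|V(k)|\le w_k$, both uniformly arithmetical in the data, such that $V$ captures this function for all $x\in[S]$.
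\item Suppose that the weights are plain, that $\Psi(x)$ represents a null code $C^x$ given by a $\J$-coded map, and that $\J$ is not $\WNE$ over $\I$. There are $b\in\I$ and a pure subtree $S\in\J$ with $b\notin N(C^x)$ for all $x\in[S]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Read $\Psi(x)$ and $y_\tau$ as $c$-tame functions. Fix a node $\tau$, and let $k_{-1}$ be its last index, or $-1$ if it is empty. We choose $k_{-1}<k_0<k_1<\cdots$ and sets $A_i\subseteq\suc_T(\tau)$ of letters of index $k_i$, with norm at least $i$, such that
\begin{itemize}
\item[(a)] $y_{\tau a}\res(k_{i-1}+1)=y_\tau\res(k_{i-1}+1)$ for $a\in A_i$, and
\item[(b)] $y_{\tau a}\res(k_i+1)$ is the same for all $a\in A_i$.
\end{itemize}
All but finitely many successors satisfy (a). By \eqref{growth}, (b) costs at most $1$ in norm when $k_i$ is large. So the choices are possible. Let $\suc_S(\tau)=\bigcup_iA_i$.

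Let $x\in[S]$, and let $n$ exceed all indices in the stem. Let $\tau$ be the longest initial segment of $x$ with all indices below $n$. Let $a$ be the next letter, of index $k_i\ge n$. By (a) at the later nodes of $x$, we have $\Psi(x)(n)=y_{\tau a}(n)$. If $k_{i-1}\ge n$, this value is $y_\tau(n)$. Otherwise $i$ is least with $k_i\geq n$, and by (b) the value depends only on $\tau$. There are at most $w_n/2$ possible nodes $\tau$ by \eqref{count}, and each contributes at most two values. Let $V(n)$ consist of these values.

(2) Each $y_\tau$ gives numbers $\mu_{\tau,n}([\rho])$, by a continuous decoding. By \eqref{closure}, $\mu_{\tau,n}$ is a measure with $\mu_{\tau,n}\le\lambda$ and total mass at most $2^{-n}$. Moreover, if $\tau$ decides $C^x_n$, then $\mu_{\tau,n}$ is the restriction of $\lambda$ to that set. Put
\[
f_\tau(b)=\sum_n\ \liminf_j\ 2^j\mu_{\tau,n}([b\res j]).
\]
This is a density for $\sum_n\mu_{\tau,n}$. For each $\rho$, Fatou's lemma and dominated convergence in $n$ give
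\[
\int_{[\rho]}\liminf_a f_{\tau a}\,d\lambda\ \le\ \lim_a\sum_n\mu_{\tau a,n}([\rho])\ =\ \int_{[\rho]}f_\tau\,d\lambda .
\]
Hence, for almost all $b$,
\[
\liminf_a f_{\tau a}(b)\le f_\tau(b)<\infty\quad\text{for every node }\tau.
\]
The exceptional set is arithmetical in the data, so by (F1) some $b\in\I$ lies outside it. Fix an integer $r>f_\sigma(b)$, where $\sigma$ is the stem. A node $\tau$ with $f_\tau(b)<r$ has infinitely many successors with the same property. Keeping only such nodes gives a pure subtree $S\in\J$.

If $\tau$ decides that $b\in C^x_n$, then the $n$-th term of $f_\tau(b)$ is $1$. So for $x\in[S]$, the real $b$ belongs to fewer than $r$ of the sets $C^x_n$.
\end{proof}

We construct limit systems in two situations. The first uses transfinite recursion.

\begin{lemma}\label{lem:exist}
Suppose that $z$ computes a Laver tree $T$ and a map $\Psi\colon[T]\to2^\omega$. Then $\hyp(z)$ contains a pure subtree $S$ and a limit system for $\Psi$ on $S$. A $z$-computable sequence of such pairs can be treated simultaneously.
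\end{lemma}
\begin{proof}
Let $A^{-1}_\tau=\suc_T(\tau)$. By recursion on $n$ we define bits $y_\tau(n)$ and large sets $A^n_\tau\subseteq A^{n-1}_\tau$. If $\tau$ decides $\Psi(x)(n)$, let $y_\tau(n)$ be the decided value and let $A^n_\tau=A^{n-1}_\tau$. The other nodes form a well-founded set under extension, since $\Psi$ is continuous. By recursion on this set, let $y_\tau(n)$ be the least bit $i$ such that $\{a\in A^{n-1}_\tau:y_{\tau a}(n)=i\}$ is large, and let $A^n_\tau$ be this set.

The whole definition is an arithmetical recursion along one well-founded relation arithmetical in $z$, so its result is in $\hyp(z)$. The same holds for a sequence of pairs. Finally, let $\suc_S(\tau)\subseteq\suc_T(\tau)$ be a large pseudo-intersection of the sets $A^n_\tau$.
\end{proof}

For Miller trees a fixed number of jumps is enough.

\begin{proposition}\label{prop:miller}
Let $\I\subseteq\J$, where $\J$ is a jump ideal. Let $g$ be sufficiently generic for Miller forcing over $\J$, and let $\K=\J[g]$.
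\begin{enumerate}
\item No member of $\J$ dominates $g$, and $\K$ is thin and not $\WME$ over $\J$.
\item If $\J$ is not $\WME$ (not $\WNE$) over $\I$, then neither is $\K$.
\end{enumerate}
\end{proposition}
\begin{proof}
That $g$ is undominated is clear. By (F1) and Lemma \ref{lem:category}(1), each member of $\K$ is the value at $g$ of a $\J$-coded map on a tree in the filter. Lemma \ref{lem:category}(2), applied over $\I$ and over $\J$, gives the assertions about $\WME$.

For the rest, let $\Psi\colon[T]\to2^\omega$ be a $\J$-coded map on a Miller tree $T\in\J$. For each node $\rho$ choose $x_\rho\in[T_\rho]$ passing through infinitely many splitting nodes. For each splitting node $\tau$ choose an infinite set $A_\tau\subseteq\suc_T(\tau)$ along which $\Psi(x_{\tau a})$ converges, say to $v_\tau$. For $a\in A_\tau$, let $\tau^a\succeq\tau a$ be a splitting node on $x_{\tau a}$ which decides the first $a$ bits of $\Psi$. All of these choices are uniformly arithmetical. The reals $v_{\tau^a}$ and $\Psi(x_{\tau a})$ agree on their first $a$ bits, so $v_{\tau^a}$ converges to $v_\tau$.

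Use plain letters, and embed $\TT$ into $T$ as follows. Let $e(\emptyset)$ be a splitting node, and let $e(sk)=e(s)^a$, where $a$ is the $k$-th element of $A_{e(s)}$. Then $s\mapsto v_{e(s)}$ is a limit system in $\J$ for the induced map $\Psi\circ e$ on $\TT$. The image of a pure subtree of $\TT$ generates a Miller subtree of $T$, whose paths are the images of its paths. So Lemma \ref{lem:limit} supplies the dense sets needed for thinness and for the assertion about $\WNE$.
\end{proof}

\section{When there is no dominating function}

To realize a cut $P$ we build a finite chain of generic extensions of $\I$, and let $x$ be the join of the generics. The last ideal of the chain contains $\I(x)$. So it suffices that this ideal has no property outside $P$, and that $x$ computes witnesses for properties which generate $P$.

\begin{theorem}\label{thm:jump}
Over a jump ideal $\I$, each of the $17$ cuts which omit $\DOM$ is the profile of a real.
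\end{theorem}
\begin{proof}
A computable real realizes $\emptyset$, and Lemma \ref{lem:sacks} realizes $\{\NEW\}$.

Suppose that $\GEN\in P$. Let $\J=\I[c]$ for a Cohen real $c$ as in Lemma \ref{lem:ccc}(1). It is not $\WME$ over $\I$, which deals with the first level. For the second level, force with $\Qi$ over $\J$, with counting weights. The extension is $\WME$, and by Lemma \ref{lem:thin}(3) it is not $\RAN$ over $\I$. For the third level, add a random real over $\J$. In both cases every new function is dominated by a member of $\J$, so $\DOM$ fails over $\I$.

Now let $P$ be one of the twelve cuts which contain $\NLN$ and omit $\GEN$. We take three steps.
\begin{itemize}
\item If $\RAN\in P$, let $\J_1=\I[r]$ for a random real $r$ as in Lemma \ref{lem:ccc}(2). Otherwise let $\J_1=\I$.
\item If $\ESC\in P$, let $\J_2$ be a Miller extension of $\J_1$ as in Proposition \ref{prop:miller}. Otherwise let $\J_2=\J_1$.
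\item Let $\J_3$ be an extension of $\J_2$ as in Proposition \ref{prop:finite}. Use $\Qi$ if $\WME\in P$, and $\Qs$ otherwise. Use covering weights if $\WNE\in P$, and counting weights otherwise.
\end{itemize}
The generics witness $\NLN$ and those of $\RAN$, $\ESC$, $\WME$ and $\WNE$ which are in $P$. We check that $\J_3$ has no unwanted property over $\I$.

By Lemma \ref{lem:thin}(1), $\J_3$ is thin over $\J_1$ and avoidable over $\I$. So $\GEN$ fails. If $\RAN\notin P$, then $\J_1=\I$, and $\RAN$ fails by Lemma \ref{lem:thin}(3).

The first and third steps add no undominated function. So $\ESC$ fails if $\ESC\notin P$. For the same reason, if $\J_3$ were $\DOM$ over $\I$, then $\J_2$ would be $\DOM$ over $\J_1$. This is impossible, since $\J_2$ is not $\WME$ over $\J_1$.

If $\WME\notin P$, then $\J_1=\I$, and the other two steps preserve the failure of $\WME$. If $\WNE\notin P$, all three steps preserve the failure of $\WNE$. The status of $\NLM$ is determined by that of $\WME$ and $\ESC$.
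\end{proof}

\begin{corollary}
Let $\alpha<\omega_1^{\mathrm{CK}}$ be a limit ordinal, and let $\I_\alpha$ be the ideal generated by the sets $\emptyset^{(\beta)}$ for $\beta<\alpha$. The profiles over $\I_\alpha$ are exactly the $17$ cuts which omit $\DOM$ and the full cut.
\end{corollary}
\begin{proof}
$\I_\alpha$ is a jump ideal, and every function which dominates it computes a list of it \cite[Theorem 3.8]{MOS}.
\end{proof}

\section{Separating the dominating reals}\label{sec:dom}

Fix a $\hyp$-closed ideal $\J$. A \emph{core} of a Laver tree $T$ is a subtree $E\subseteq T$ which contains the stem, is $\Sigma^1_1(z)$ for some $z\in\J$, and satisfies
\[
\{a\in\suc_T(\tau):\tau a\notin E\}\text{ is not large}
\]
for each node $\tau\in E$. The complement of $E$ plays the role of the bad set in \cite{GO,MOS}.

Let $\mathbb L$ consist of the pairs $(T,E)$ in which $T\in\J$ is a Laver tree and $E$ is a core of $T$, ordered by inclusion in both coordinates. Let $\mathbb H$ consist of those pairs, for plain weights, in which $T=\TT_\sigma$ for some $\sigma$.

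If $S\subseteq T$ is a Laver tree whose stem is in $E$, then $E\cap S$ is a Laver tree, and in particular has a path. If also $S\in\J$, then $(S,E\cap S)\in\mathbb L$. For either forcing, the union $g$ of the stems in a generic filter is a path through every core in the filter.

Given $f\in\J$, we can remove from a core all nodes which have a letter of index less than $f(n)$ in some position $n$ beyond the stem. So the sequence of indices of $g$ dominates $\J$.

A functional may be total on a core without being total at any point of $\J$. The next lemma replaces it by a map which is total on a tree in $\J$.

\begin{lemma}\label{lem:total}
Let $(T,E)$ be a condition of $\mathbb L$ or $\mathbb H$, and let $\Phi$ be a functional with oracle in $\J$. One of the following holds.
\begin{enumerate}
\item Some extension $(T_\tau,E')$ forces that $\Phi(g)$ is partial.
\item $\J$ contains a set $H$ of nodes, including all nodes in $E$, and a family $(S^\tau,\Psi^\tau)_{\tau\in H}$ such that $S^\tau\subseteq T$ is a Laver tree with stem $\tau$, $\Psi^\tau$ is a map on $S^\tau$, and $\Psi^\tau(x)=\Phi(x)$ for all $x\in[S^\tau\cap E]$.
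\end{enumerate}
\end{lemma}
\begin{proof}
Choose $z\in\J$ which computes $T$ and the oracle of $\Phi$, and such that $E$ is $\Sigma^1_1(z)$. Define $W_n$ as in Proposition \ref{prop:finite}. Nodes in $W_n$ have $n$-rank $0$. A node has $n$-rank at most $\alpha$ if a large set of its successors in $T$ have $n$-rank less than $\alpha$. This is a positive induction on pairs $(n,\tau)$ which is arithmetical in $z$, so (F4) applies.

\textbf{Case 1:} some node $\tau\in E$ has no $n$-rank, for some $n$. The $n$-ranked successors of an unranked node do not form a large set. Remove from $E\cap T_\tau$ every $n$-ranked node extending $\tau$, together with its extensions. What remains is a core $E'$ of $T_\tau$, and $\Phi$ is partial on all its paths.

\textbf{Case 2:} every node in $E$ has an $n$-rank for every $n$. By (F4), these ranks lie below one ordinal $\alpha<\omega_1^z$. Let $H$ be the set of nodes all of whose ranks exist and are less than $\alpha$. This set and the ranks below $\alpha$ are hyperarithmetical in $z$.

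Fix $\tau\in H$. Call $\rho\succeq\tau$ \emph{live} if all its initial segments which extend $\tau$ are in $H$. We define $S^\tau$ starting from $\tau$. At a live node $\rho$, take the least $n$ with $\rho\notin W_n$, and keep the successors of smaller $n$-rank. At any other node keep all successors in $T$.

If a path $x$ of $S^\tau$ stays live, then it enters every $W_n$, and we put $\Psi^\tau(x)=\Phi(x)$. Otherwise, let $\Psi^\tau(x)$ be the output of $\Phi$ on the last live node of $x$, followed by zeros. This defines a map, uniformly in $\tau$. Paths of $S^\tau\cap E$ stay live, so (2) holds.
\end{proof}

\begin{proposition}\label{prop:laver}
Let $\I\subseteq\J$, let $g$ be sufficiently generic for $\mathbb L$, and let $\K=\J(g)$.
\begin{enumerate}
\item $\K$ is thin over $\J$.
\item With covering weights, $g$ computes a code for a null set containing $\J\cap2^\omega$.
\item With plain weights, if $\J$ is not $\WNE$ over $\I$, then neither is $\K$.
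\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:total}, taking $\tau$ to be the stem in its second alternative. This shows that each member of $\K$ is the value at $g$ of a $\J$-coded map on a tree in the filter. Lemmas \ref{lem:exist} and \ref{lem:limit} produce pure subtrees in $\J$, and each of these yields an extension of the condition. This gives (1) and (3).

For (2), let $b\in\J\cap2^\omega$. Discarding the letters $(k,u)$ with $b\langle k\rangle\notin u$ lowers each weight by at most $1$, and so leaves a pure subtree. Write $g(n)=(k_n,u_n)$. By density, $b\langle k_n\rangle\in u_n$ for almost all $n$. The clopen sets $\{b:b\langle k_n\rangle\in u_n\}$ have measure at most $2^{-k_n-1}\le 2^{-n}$, so they form the required code.
\end{proof}

\begin{proposition}\label{prop:hechler}
Let $\I\subseteq\J$, let $g$ be sufficiently generic for $\mathbb H$, and let $\K=\J(g)$.
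\begin{enumerate}
\item The real $g\bmod2$ is in no $\J$-coded meagre set.
\item $\K$ is not $\RAN$ over $\J$.
\item If $\J$ is avoidable over $\I$, then $\K$ is not $\SME$ over $\I$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each node of a core has successors of both parities in the core, which gives (1).

Read the elements of $\omega^\omega$ as pairs $(y,\vec n)$, where $y\in2^\omega$ and $0=n_0<n_1<\cdots$. Say that a slalom captures the pair if it captures $k\mapsto y[k]$. Suppose that $\Phi(g)$ is total. By genericity, some condition $(T,E)$ in the filter satisfies alternative (2) of Lemma \ref{lem:total}.

Apply Lemmas \ref{lem:exist} and \ref{lem:limit}(1) to the first components of all the maps $\Psi^\tau$ at once. After shrinking each $S^\tau$ to a pure subtree, we obtain a family in $\J$ of slaloms $V^\tau$, with bound $w_k$, such that $V^\tau$ captures all values of $\Psi^\tau$ on $[S^\tau]$. Enumerate $H$ as $\tau_0,\tau_1,\dots$, and put $V(k)=\bigcup_{i\le k}V^{\tau_i}(k)$. This is a thin slalom in $\J$.

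\begin{claim*}
If an open set $O$ contains every pair captured by $V$, then the conditions which force $\Phi(g)\in O$ are dense below $(T,E)$.
\end{claim*}
\begin{proof}[Proof of claim]
Let $(\TT_\tau,E')\le(T,E)$. Then $\tau\in H$, and $S^\tau\cap E'$ has a path $x$. The pair $\Phi(x)=\Psi^\tau(x)$ is captured by $V$, so it is in $O$. Extend the stem along $x$ until the output of $\Phi$ ensures this.
\end{proof}

Let $\Phi(g)=(y,\vec n)$. Apply the claim, for each $m$, to the set of pairs with $y[k]\in V(k)$ for some $k\geq m$. We find that $y[k]\in V(k)$ infinitely often. So $y$ is in a $\J$-coded null set, which proves (2).

For (3), choose $b\in\I$ with $b[k]\notin V(k)$ for almost all $k$. Call $i$ \emph{good} for a pair if $y[k]\ne b[k]$ for all $k\in[n_i,n_{i+1})$. For each $m$, the pairs with a good $i\ge m$ form an open set to which the claim applies. We conclude that for every pair in $\K$ there is $b\in\I$ for which infinitely many $i$ are good.

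Now let $M$ be a $\K$-coded meagre set. From its name we can compute a pair $(y,\vec n)$ with the following property: if, for infinitely many $i$, a real $u$ satisfies $u[k]=y[k]$ for all $k\in[n_i,n_{i+1})$, then $u\notin M$. Take $b\in\I$ as above. Let $u$ agree with $y$ on the blocks belonging to good $i$, and with the complement of $b$ elsewhere. Then $u\notin M$, but $u$ lies in the $\I$-coded meagre set $\{v:\forall k\ v[k]\ne b[k]\}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Over a $\hyp$-closed ideal $\I$, the profiles of reals are exactly the $27$ cuts.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:known} and Theorem \ref{thm:jump}, it remains to realize the ten cuts $P$ which contain $\DOM$. As before, $x$ will be the join of the generics used.

\textbf{Case 1:} $\SME\notin P$. If $\RAN\in P$, let $\J=\I[r]_h$ for a random real $r$. Otherwise let $\J=\I$. Then $\J$ is $\hyp$-closed, and by Lemma \ref{lem:ccc} it is avoidable and not $\WNE$ over $\I$.

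If $\GEN\in P$, force with $\mathbb H$ over $\J$. Proposition \ref{prop:hechler} shows that the profile is $P$.

If $\GEN\notin P$, force with $\mathbb L$ over $\J$, using covering weights if $\WNE\in P$ and plain weights otherwise. By Proposition \ref{prop:laver}, the extension has $\WNE$ exactly when required, and it is thin over $\J$. By Lemma \ref{lem:thin} it is not $\GEN$ over $\I$, and it is not $\RAN$ over $\I$ when $\J=\I$.

\textbf{Case 2:} $\SME\in P$ and $\SNE\notin P$. Let $\J_0=\I[c]_h$ for a Cohen real $c$. Let $\J=\J_0[r]_h$ for a random real $r$ if $\RAN\in P$, and let $\J=\J_0$ otherwise. Let $g$ be generic for $\mathbb L$ over $\J$, with plain weights.

The ideal $\J_0$ is not $\WME$ over $\I$, and $\J(g)$ is avoidable over $\J_0$. So $\SNE$ fails by Lemma \ref{lem:thin}(4). If $\J=\J_0$, then $\RAN$ fails by Lemma \ref{lem:thin}(3).

That $\SME$ holds is the argument of Truss and Miller \cite{Tru,Mil}. List the finite variants of $c$ as $c_0,c_1,\dots$. The sets $U_m=\bigcup_{n\ge m}[c_n\res g(n)]$ are dense and open, with names computable from $c\oplus g$. Let $U$ be an $\I$-coded dense open set. It contains each $c_n$, so some $f\in\I(c)$ satisfies $[c_n\res f(n)]\subseteq U$ for all $n$. Since $g$ dominates $f$, we have $U_m\subseteq U$ for large $m$. Thus the complement of $\bigcap_mU_m$ contains every $\I$-coded meagre set.

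\textbf{Case 3:} $\SNE\in P$. A weak list of $\I$ realizes the full cut. The remaining cut is realized by \cite[Theorem 5.1]{MOS}, which states that over a $\hyp$-closed ideal some real is $\SNE$ and not $\WL$.
\end{proof}

\section{The diagram in the hyperdegrees}

We now redo the construction of Theorem \ref{thm:jump}, controlling everything hyperarithmetical in the generics. Throughout, $\I=\hyp$ and $\J=\hyp(z)$. The first lemma follows the argument of Gandy and Sacks \cite{GS}; compare \cite{Kih}.

\begin{lemma}\label{lem:hsup}
Let $g$ be sufficiently generic over $\J$ for $\Qs$, Sacks forcing or Miller forcing. Then the conclusions of Proposition \ref{prop:finite}, Lemma \ref{lem:sacks} or Proposition \ref{prop:miller}, respectively, hold for the ideal $\hyp(z\oplus g)$.
\end{lemma}
\begin{proof}
It suffices to show that each member of $\hyp(z\oplus g)$ is the value at $g$ of a $\J$-coded map on a tree in the filter, since those proofs use nothing else about the extension. By (F1) and Lemma \ref{lem:category}(1), each total $\Delta^1_1(z)$ function is such a map on a dense set of conditions. So by (F3) we need only show that $\omega_1^{z\oplus g}=\omega_1^z$.

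Fix an index $e$. For $n\in\omega$ and $\alpha<\omega_1^z$, let $X_{n,\alpha}$ be the set of $x$ such that the $e$-th relation computable in $z\oplus x$ well-orders the predecessors of $n$ in type less than $\alpha$. These sets are uniformly $\Delta^1_1(z)$, given a notation for $\alpha$. Let $D_n$ consist of the conditions $S\in\J$ with $[S]\subseteq X_{n,\alpha}$ for some $\alpha$. Fix a condition $T$.

\textbf{Case 1:} some $S\subseteq T$ has no extension in some $D_n$. For each $\alpha$, the conditions whose paths all lie inside $X_{n,\alpha}$, or all lie outside it, are dense. So $S$ forces that $g$ is in no $X_{n,\alpha}$.

\textbf{Case 2:} every $D_n$ is dense below $T$. Fuse, choosing with each tree a notation for the corresponding $\alpha$. The requirement on each choice is $\Pi^1_1(z)$, so by (F2) the construction can be carried out in $\J$. By $\Sigma^1_1$-boundedness the ordinals used lie below some $\alpha<\omega_1^z$. The fusion forces that $g\in X_{n,\alpha}$ for all $n$.

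In neither case can the $e$-th relation computable in $z\oplus g$ be a well-ordering of $\omega$ of type $\omega_1^z$.
\end{proof}

This fusion is not available for $\Qi$. Instead we build a $\Sigma^1_1(z)$ class all of whose members meet the requirements, and apply Gandy's basis theorem.

\begin{lemma}\label{lem:hinf}
For counting or covering weights, there is $g\in\prod_kF_k$ such that $\K=\hyp(z\oplus g)$ satisfies the conclusions of Proposition \ref{prop:finite} for $\Qi$.
\end{lemma}
\begin{proof}
We first show that Borel sets can be simplified at an arbitrarily small cost.

\begin{claim*}
Let $T\in\Qi\cap\J$, let $\eps>0$, and let $X$ be $\Delta^1_1(z)$. There is an $\eps$-reduction $S\in\J$ of $T$ such that $X\cap[S]$ is clopen in $[S]$.
\end{claim*}
\begin{proof}[Proof of claim]
Suppose first that $X\cap[T]$ is relatively open, with a code in $\J$. Let $W\in\J$ be an upward closed set of nodes which generates it. Define ranks from $W$ as in Proposition \ref{prop:finite}, and choose $k_0$ with $R_{k_0}^\eps\ge2$. Above each ranked node of length $k_0$, keep the successors of smaller rank until $W$ is reached. Above each unranked node of length $k_0$, keep the unranked successors. This is an $\eps$-reduction, and on it membership in $X$ depends only on $x\res k_0$.

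Now use induction on a $z$-computable Borel code for $X$. Complements are immediate. If $X=\bigcup_nX_n$, take successive $\eps2^{-n-2}$-reductions which make the sets $X_n$ clopen. By (F2), these trees and codes for the clopen sets can be chosen as a sequence in $\J$. Their intersection is an $\eps/2$-reduction on which $X$ is open, with a code in $\J$. Apply the first paragraph.
\end{proof}

Let $\Psi$ be a total $\Delta^1_1(z)$ function. Apply the claim successively to the sets $\{x:\Psi(x)(n)=j\}$, with summable losses, and use (F2) again. We find that $\Psi$ is a $\J$-coded map on an $\eps$-reduction of $T$ in $\J$.

Consider the following requirements on a tree $S$, for all such $\Psi$, all $c$, and all $u\in\J\cap2^\omega$. In each, $x$ ranges over $[S]$.
\begin{itemize}
\item One function in $\J$ dominates every $\Psi(x)$.
\item One thin slalom in $\J$ captures every $\Psi(x)$ which is $c$-tame.
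\item For every $x$, $x(k)$ handles $u\langle k\rangle$ for almost all $k$.
\item One $b\in\I$ lies outside every $N(\Psi(x))$. This is included only if the weights are counting and $\J$ is not $\WNE$ over $\I$.
\end{itemize}
By the previous paragraph and Lemma \ref{lem:reduce}, each requirement is met by an $\eps$-reduction in $\J$ of any given $T\in\Qi\cap\J$, for any $\eps>0$. The requirements can be indexed by a $\Pi^1_1(z)$ subset of $\omega$. The statement that a tree meets a requirement, with a given witness, is $\Pi^1_1(z)$.

Work in the admissible set $L_{\omega_1^z}[z]$. Its reals are those of $\J$, and $\Pi^1_1(z)$ relations on them are $\Sigma_1$ over it. Fix a $\Sigma_1$ enumeration of the indices of the requirements, without repetitions. By $\Sigma_1$-recursion define trees $T_\alpha\in\J$. The tree $T_0$ is the full tree. If $e$ is the $\alpha$-th index, then $T_{\alpha+1}$ is a $2^{-e-1}$-reduction of $T_\alpha$ which meets requirement $e$. At limit stages take intersections. Each $T_\alpha$ is a $1$-reduction of $T_0$, and so is in $\Qi$. Hence the recursion can always be continued.

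The class $\bigcap_\alpha[T_\alpha]$ is nonempty by compactness. The set of nodes which are ever deleted is $\Sigma_1$ over $L_{\omega_1^z}[z]$, hence $\Pi^1_1(z)$, so the class is $\Sigma^1_1(z)$. By (F3) it has a member $g$ such that every element of $\hyp(z\oplus g)$ is $\Psi(g)$ for one of the functions $\Psi$ above. The requirements now give the conclusions exactly as in Proposition \ref{prop:finite}.
\end{proof}

\begin{theorem}\label{thm:hyperdeg}
The profiles of hyperdegrees over $\hyp$ are exactly the $17$ cuts which omit $\DOM$ and the full cut.
\end{theorem}
\begin{proof}
Suppose that $f\in\hyp(x)$ dominates $\hyp$. Every hyperarithmetical function has a hyperarithmetical modulus of computation (see \cite[Proposition 3.5]{MOS}), and so is computable from $f$. Since $f''$ lists the total $f$-computable functions, $\hyp(x)$ is $\WL$ over $\hyp$. So the only possible profile containing $\DOM$ is the full cut, and a weak list of $\hyp$ realizes it.

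For the other $17$ cuts, repeat the proof of Theorem \ref{thm:jump} with $\I=\hyp$. At each step extend the current ideal $\hyp(z)$ to $\hyp(z\oplus g)$. Lemma \ref{lem:ccc} covers the Cohen and random steps, Lemma \ref{lem:hinf} covers $\Qi$, and Lemma \ref{lem:hsup} covers the others. If $x$ is the join of the reals added, then the last ideal is $\hyp(x)$, and the verification is unchanged.
\end{proof}

\begin{thebibliography}{BBNN15}

\bibitem[BBNN15]{BBNN}
J\"org Brendle, Andrew Brooke-Taylor, Keng Meng Ng, and Andr\'e Nies.
\newblock An analogy between cardinal characteristics and highness properties of oracles.
\newblock In {\em Proceedings of the 13th Asian Logic Conference}, pages 1--28. World Scientific, 2015.

\bibitem[BGPT26]{BGPT}
Laurent Bienvenu, Noam Greenberg, Ludovic Patey, and Dan Turetsky.
\newblock Escaping and generics over ideals.
\newblock arXiv:2611.06439, 2026.

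\bibitem[BJ95]{BJ}
Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A K Peters, 1995.

\bibitem[BJS93]{BJS}
Tomek Bartoszy\'nski, Haim Judah, and Saharon Shelah.
\newblock The Cicho\'n diagram.
\newblock {\em Journal of Symbolic Logic}, 58(2):401--423, 1993.

\bibitem[DH10]{DH}
Rodney G. Downey and Denis R. Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem[GKT19]{GKT}
Noam Greenberg, Rutger Kuyper, and Dan Turetsky.
\newblock Cardinal invariants, non-lowness classes, and Weihrauch reducibility.
\newblock {\em Computability}, 8(3-4):305--346, 2019.

\bibitem[GO26]{GO}
Noam Greenberg and Gian Marco Osso.
\newblock Forcing and classes of HYP-dominating functions.
\newblock Manuscript, 2026; cited in \cite{MOS}.

\bibitem[GS67]{GS}
Robin O. Gandy and Gerald E. Sacks.
\newblock A minimal hyperdegree.
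\newblock {\em Fundamenta Mathematicae}, 61:215--223, 1967.

\bibitem[Joc72]{Joc}
Carl G. Jockusch, Jr.
\newblock Degrees in which the recursive sets are uniformly recursive.
\newblock {\em Canadian Journal of Mathematics}, 24(6):1092--1099, 1972.

\bibitem[JS90]{JS}
Haim Judah and Saharon Shelah.
\newblock The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing).
\newblock {\em Journal of Symbolic Logic}, 55(3):909--927, 1990.

\bibitem[Kih17]{Kih}
Takayuki Kihara.
\newblock Higher randomness and lim-sup forcing within and beyond hyperarithmetic.
\newblock In {\em Sets and Computations}, pages 117--155. World Scientific, 2017.

\bibitem[Mil81]{Mil}
Arnold W. Miller.
\newblock Some properties of measure and category.
\newblock {\em Transactions of the American Mathematical Society}, 266(1):93--114, 1981.

\bibitem[Mos74]{Mos}
Yiannis N. Moschovakis.
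\newblock {\em Elementary Induction on Abstract Structures}.
\newblock North-Holland, 1974.

\bibitem[MOS26]{MOS}
Joseph S. Miller, Gian Marco Osso, and Isabella Scott.
\newblock Listing the hyperarithmetical functions.
\newblock arXiv preprint, May 2026.

\bibitem[Paw96]{Paw}
Janusz Pawlikowski.
\newblock Laver's forcing and outer measure.
\newblock In {\em Set Theory (Boise, 1992--1994)}, Contemporary Mathematics 192, pages 71--76. American Mathematical Society, 1996.

\bibitem[RS99]{RS}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Norms on possibilities I: forcing with trees and creatures.
\newblock {\em Memoirs of the American Mathematical Society}, 141(671), 1999.

\bibitem[Rup10]{Rup}
Nicholas Rupprecht.
\newblock {\em Effective Correspondents to Cardinal Characteristics in Cicho\'n's Diagram}.
\newblock PhD thesis, University of Michigan, 2010.

\bibitem[Sac90]{Sac}
Gerald E. Sacks.
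\newblock {\em Higher Recursion Theory}.
\newblock Springer, 1990.

\bibitem[Swi18]{Swi}
Corey Bacal Switzer.
\newblock The Cicho\'n diagram for degrees of relative constructibility.
\newblock arXiv:1801.06497, 2018.

\bibitem[Tru77]{Tru}
John Truss.
\newblock Sets having calibre $\aleph_1$.
\newblock In {\em Logic Colloquium 76}, pages 595--612. North-Holland, 1977.

\end{thebibliography}
\end{document}
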